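\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Dn}{\mathfrak{D}}
\newcommand{\des}{\operatorname{\mathsf{des}}}
\newcommand{\asc}{\operatorname{\mathsf{asc}}}
\newcommand{\exc}{\operatorname{\mathsf{exc}}}
\newcommand{\inv}{\operatorname{\mathsf{inv}}}
\newcommand{\adi}{\operatorname{\mathsf{adi}}}
\newcommand{\dd}{\operatorname{\mathsf{dd}}}
\newcommand{\peak}{\operatorname{\mathsf{peak}}}
\newcommand{\stat}{\operatorname{\mathsf{stat}}}
\newcommand{\wt}{\operatorname{\mathsf{wt}}}
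\newcommand{\cab}{31\text{-}2}
\newcommand{\bca}{2\text{-}31}
\newcommand{\acb}{13\text{-}2}
\newcommand{\bac}{2\text{-}13}

\begin{document}

\title[$(q,t)$-Catalan numbers from one recurrence]{$(q,t)$-Catalan numbers: ten interpretations and their gamma expansions from one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Tang, Han and Zeng found ten interpretations of a family of $(q,t)$-Catalan numbers by pattern avoiding permutations. Their proof passes through multivariate continued fractions for the whole symmetric group. We give a short, self-contained proof, which consists in deleting the largest letter of a permutation. The resulting recurrence also yields their $\gamma$-expansions, with no group action, and their basic $(-1)$-evaluations. It further provides the four natural $\gamma$-expansions that they asked for.
\end{abstract}

\maketitle
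\tableofcontents

\section{Introduction}\label{sec:intro}

Fu, Tang, Han and Zeng \cite{FTHZ} introduced the \emph{$(q,t)$-Catalan numbers} $C_n(t,q)$ through the continued fraction
\begin{equation}\label{eq:cf}
F(z)=\sum_{n\ge0}C_n(t,q)z^n=
\cfrac{1}{1-\cfrac{z}{1-\cfrac{tz}{1-\cfrac{qz}{1-\cfrac{tqz}{\ddots}}}}}\,,
\end{equation}
whose numerators come in pairs $q^iz,\ tq^iz$ for $i=0,1,2,\ldots$. At $q=1$ these are the Narayana polynomials.

Write $\Sn_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, and $\Sn_n(\tau)$ for the subset of those that \emph{avoid} $\tau$, that is, have no subsequence in the same relative order as $\tau$. Our purpose is to give a simple proof of the main theorem of \cite{FTHZ}, stated next, and of its companions. The statistics and sets that occur are defined in Section~\ref{sec:pre}.

\begin{theorem}[{\cite[Theorem 1.1]{FTHZ}}]\label{thm:ten}
For $n\ge1$ and each of the ten pairs $(\tau,\stat)$ in Table~\ref{tab:ten},
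\[
C_n(t,q)=\sum_{\pi\in\Sn_n(\tau)}t^{\des\pi}q^{\stat\pi}.
\]
\end{theorem}

\begin{table}[ht]
\caption{The ten pairs, numbered as in \cite{FTHZ} and arranged by symmetry}\label{tab:ten}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$(\tau,\stat)$ & its reverse & its complement & its reverse-complement\\
\hline
\#1 $(231,\acb)$ & \#6 $(132,\bca)$ & \#5 $(213,\cab)$ & \#3 $(312,\bac)$\\
\#7 $(231,\cab)$ & \#10 $(132,\bac)$ & \#9 $(213,\acb)$ & \#8 $(312,\bca)$\\
\#2 $(231,\adi^*)$ & & & \#4 $(312,\adi)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem 1.2]{FTHZ}}]\label{thm:gamma}
For $n\ge1$,
\begin{equation}\label{eq:gamma}
C_n(t,q)=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\gamma_{n,k}(q)\,t^k(1+t)^{n-1-2k},
\end{equation}
where, with $(\tau,\stat)$ any one of the entries \#1, \#3, \#5, \#6,
\begin{align}
\gamma_{n,k}(q)&=\sum_{\pi\in\widetilde{\Sn}_{n,k}(\tau)}q^{\stat\pi}\label{eq:tilde}\\
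&=\sum_{\pi\in\widehat{\Sn}_{n,k}(321)}q^{\inv\pi-\exc\pi}.\label{eq:hat}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{FTHZ}}]\label{thm:adi}
Let $n\ge1$, and let $(\tau,\stat)$ be $(213,\adi)$ or $(132,\adi^*)$. Then
\[
\sum_{\pi\in\Sn_n(\tau)}t^{\des\pi}q^{\stat\pi}
=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\Biggl(\,\sum_{\pi\in\widetilde{\Sn}_{n,k}(\tau)}q^{\stat\pi}\Biggr)t^k(1+t)^{n-1-2k},
\]
and the two choices give the same polynomial.
\end{theorem}

The expansion \eqref{eq:gamma} with the coefficients \eqref{eq:hat} was first obtained by Lin and Fu~\cite{LF}. For later developments see \cite{HMZ,HP}, and for a recent application of Theorem~\ref{thm:ten} see~\cite{FY}.

The proof of Theorem~\ref{thm:ten} in \cite{FTHZ} specializes results about all of $\Sn_n$. It uses the bijection of Clarke, Steingr\'imsson and Zeng \cite{CSZ}, two multivariate continued fractions of Shin and Zeng \cite{SZ10,SZ12}, and a contraction formula. Theorems~\ref{thm:gamma} and \ref{thm:adi} are then derived from invariance properties of the modified Foata--Strehl action \cite{Bra}.

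We need none of these tools. Up to symmetry, Table~\ref{tab:ten} contains only two vincular statistics, both on $\Sn_n(231)$. For each of them, deleting the letter $n$ gives the recurrence that one reads off from \eqref{eq:cf}, and the $\gamma$-expansion expresses the homogeneity of this recurrence. The entire proof of Theorem~\ref{thm:ten} consists of Sections~\ref{sec:rec} and \ref{sec:ten}.

\begin{remark}\label{rem:credit}
The decompositions that we use are not new. Block decompositions are a standard tool \cite{MV}, and Burstein and Elizalde \cite{BE} applied them to vincular patterns on $\Sn_n(231)$, including $\acb$ and $\cab$. The closest earlier work is that of Vajnovszki \cite[Section 3.2]{Vaj}, who proved by a recursive bijection that entries \#6 and \#10 have the same generating polynomial. The regrouping in the second case of Lemma~\ref{lem:key} is the mirror image of his recursive step. What we add is the observation that these decompositions, with a separate weight on each ascent or descent, lead straight to \eqref{eq:cf} and to the $\gamma$-expansions, so that no result about $\Sn_n$ is required.
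\end{remark}

In \cite[Section 7]{FTHZ} a $\gamma$-expansion is called \emph{natural} if its coefficients involve the same pattern and the same statistic as the polynomial being expanded, and it is asked whether entries \#7--\#10 have such expansions. Our proof shows that they do.

\begin{theorem}\label{thm:natural}
Let $n\ge1$ and let $(\tau,\stat)$ be one of the entries \#7--\#10. Then $\gamma_{n,k}(q)$ is the sum of $q^{\stat\pi}$ over those $\pi\in\Sn_n(\tau)$ that have
\begin{itemize}
\item $k$ descents and no $i$ with $\pi(i+1)=\pi(i)-1$, for \#7 and \#8;
\item $k$ ascents and no $i$ with $\pi(i+1)=\pi(i)+1$, for \#9 and \#10.
\end{itemize}
\end{theorem}

Section~\ref{sec:pre} sets up the notation and the recurrence. The four theorems above are proved in Section~\ref{sec:proofs}, except for \eqref{eq:hat}. That formula concerns $321$-avoiding permutations and is proved in Section~\ref{sec:321}, together with the $(-1)$-evaluations of \cite[Theorem 1.5]{FTHZ}. Section~\ref{sec:final} contains two closing comments.

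\section{Definitions and preliminaries}\label{sec:pre}

\subsection{Permutation statistics}
We view $\pi\in\Sn_n$ as the word $\pi(1)\cdots\pi(n)$. Its \emph{reverse} is this word read backwards, and its \emph{complement} is obtained by replacing each letter $a$ with $n+1-a$. Statistics are extended to words with distinct letters through the relative order of the letters, and $|\alpha|$ is the length of a word $\alpha$.

A pair of adjacent letters $\pi(i)\pi(i+1)$, where $1\le i<n$, is an \emph{ascent} if $\pi(i)<\pi(i+1)$ and a \emph{descent} otherwise. Their numbers satisfy $\asc\pi+\des\pi=n-1$. An \emph{inversion} is a pair $(\pi(i),\pi(j))$ with $i<j$ and $\pi(i)>\pi(j)$, and an \emph{excedance} is a position $i$ with $\pi(i)>i$. These are counted by $\inv\pi$ and $\exc\pi$.

\begin{Def}
Let $p$ be one of the \emph{vincular patterns} $\acb$, $\bac$, $\cab$, $\bca$. The \emph{$p$-pairs} of $\pi$ are its ascents in the first two cases and its descents in the last two. The \emph{span} of a $p$-pair is the number of letters that lie between its two letters in value and stand to its right (for $\acb$ and $\cab$) or to its left (for $\bac$ and $\bca$). The statistic $(p)\,\pi$, the number of occurrences of $p$ in $\pi$, is the sum of the spans of all $p$-pairs.
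\end{Def}

\begin{Def}
An inversion $(\pi(i),\pi(j))$ is
\begin{itemize}
\item \emph{admissible} if $\pi(j)$ begins an ascent, or $\pi(l)<\pi(j)$ for some $i<l<j$;
\item \emph{star admissible} if $\pi(i)$ ends an ascent, or $\pi(l)>\pi(i)$ for some $i<l<j$.
\end{itemize}
Their numbers are $\adi\pi$ and $\adi^*\pi$, respectively.
\end{Def}

\begin{Def}
A letter $\pi(i)$, $i\in[n]$, is a \emph{double descent} if $\pi(i-1)>\pi(i)>\pi(i+1)$, and a \emph{peak} if $\pi(i-1)<\pi(i)>\pi(i+1)$. We write $\dd^*\pi$ and $\peak^*\pi$ for their numbers under the convention $\pi(0)=\pi(n+1)=n+1$, and $\dd\pi$ for the number of double descents under the convention $\pi(0)=\pi(n+1)=0$.

The set $\widetilde{\Sn}_{n,k}(\tau)$ consists of the $\pi\in\Sn_n(\tau)$ with $\des\pi=k$ such that $\dd^*\pi=0$ (for $\tau=132,231$) or $\dd\pi=0$ (for $\tau=213,312$). The set $\widehat{\Sn}_{n,k}(321)$ consists of the $\pi\in\Sn_n(321)$ with $\exc\pi=k$ such that $\pi^{-1}(i+1)\ge i+1$ for every excedance $i$.
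\end{Def}

The reverse-complement preserves $\des$, exchanges $\adi$ with $\adi^*$, and exchanges $\dd$ with $\dd^*$. Classifying descents by their first letter gives $\des=\dd^*+\peak^*$.

\subsection{The recurrence}\label{sec:rec}
Define polynomials $W_n$ in the variables $x_0,x_1,\ldots$ by
\begin{equation}\label{eq:W}
W_0=1,\qquad W_n=W_{n-1}+\sum_{j=0}^{n-2}x_jW_jW_{n-1-j}\quad(n\ge1).
\end{equation}
Thus $W_1=1$, and separating the term $j=0$ gives
\begin{equation}\label{eq:W2}
W_n=(1+x_0)W_{n-1}+\sum_{j=1}^{n-2}x_jW_jW_{n-1-j}\quad(n\ge2).
\end{equation}

\begin{lemma}\label{lem:W}
If $x_j=tq^j$ for all $j\ge0$, then $W_n=C_n(t,q)$. In general, for $n\ge1$,
\begin{equation}\label{eq:hom}
W_n=\sum_{k=0}^{\lfloor (n-1)/2\rfloor}\Gamma_{n,k}(x_1,x_2,\ldots)\,(1+x_0)^{n-1-2k},
\end{equation}
where each monomial of $\Gamma_{n,k}$ has total degree $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:cf} we have $1/F(z)=1-z/(1-tzF(qz))$, that is,
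\begin{equation}\label{eq:F}
F(z)-1=zF(z)+tzF(qz)\bigl(F(z)-1\bigr).
\end{equation}
Comparing coefficients gives \eqref{eq:W} with $x_j=tq^j$. Next, assign degree $1$ to $1+x_0$ and degree $2$ to each of $x_1,x_2,\ldots$. By \eqref{eq:W2} and induction, $W_n$ is homogeneous of degree $n-1$ in this grading, which is \eqref{eq:hom}.
\end{proof}

In particular \eqref{eq:gamma} holds with $\gamma_{n,k}(q)=\Gamma_{n,k}(q,q^2,\ldots)$, and consequently
\begin{equation}\label{eq:pal}
C_n(t,q)=t^{n-1}C_n(1/t,q)\qquad(n\ge1).
\end{equation}

\section{Proofs of Theorems \ref{thm:ten}, \ref{thm:gamma}, \ref{thm:adi} and \ref{thm:natural}}\label{sec:proofs}

\subsection{The ten interpretations}\label{sec:ten}
A chain such as $\alpha<\beta<m$, made of letters and possibly empty words, means that all letters of each term are smaller than all letters of each later term. We recall the two usual ways to cut a nonempty $231$-avoiding word:
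\begin{enumerate}
\item[(L)] at its largest letter $m$, as $\alpha\,m\,\beta$ with $\alpha<\beta<m$;
\item[(F)] at its first letter $a$, as $a\,\delta\,\beta$ with $\delta<a<\beta$.
\end{enumerate}
Indeed, if the word did not have the stated form, then $m$ would be the $3$, or $a$ the $2$, of a pattern $231$. Conversely, in a word of either form, every $231$ lies inside one of the two subwords. So these subwords can be chosen freely among the $231$-avoiding ones.

Given a vincular pattern $p$, let the \emph{weight} $\wt\pi$ be the product that has one factor $x_j$ for each $p$-pair of $\pi$ of span $j$.

\begin{lemma}\label{lem:key}
For each of the eight pairs $(\tau,p)$ in the first two rows of Table~\ref{tab:ten},
\[
\sum_{\pi\in\Sn_n(\tau)}\wt\pi=W_n\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Reversing or complementing both $\pi$ and $p$ preserves all spans. So we may assume that $\tau=231$ and that $p$ is $\acb$ or $\cab$. We use induction on $n$, the case $n=0$ being trivial.

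\emph{Case $p=\acb$.} Write $\pi=\alpha\,n\,\beta$ as in (L). The permutations with $\alpha$ empty contribute $W_{n-1}$. Otherwise the ascents of $\pi$ are those of $\alpha$ and $\beta$, with unchanged spans, and the ascent ending in $n$, whose span is $j=|\beta|$. These permutations contribute $x_jW_jW_{n-1-j}$ for $0\le j\le n-2$, and we obtain \eqref{eq:W}.

\emph{Case $p=\cab$.} The permutations ending in $n$ contribute $W_{n-1}$. For the others, apply (L) to $\pi$ and then (F) to the word following $n$:
\[
\pi=\alpha\,n\,a\,\delta\,\beta,\qquad \alpha<\delta<a<\beta<n.
\]
By (L) again, $\sigma=\alpha\,a\,\delta$ is an arbitrary nonempty $231$-avoiding permutation, cut at its largest letter. Hence $\pi$ corresponds bijectively to the pair $(\sigma,\beta)$. The descents of $\pi$ are those of $\sigma$ and $\beta$, with unchanged spans, and the descent $na$, whose span is $j=|\beta|$. These permutations contribute $x_jW_jW_{n-1-j}$ for $0\le j\le n-2$, and we obtain \eqref{eq:W} once more.
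\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Put $x_j=tq^j$ in Lemma~\ref{lem:key}. By Lemma~\ref{lem:W}, $C_n(t,q)$ enumerates $\Sn_n(\tau)$ with $t$ marking $p$-pairs and $q$ marking occurrences of $p$. When the $p$-pairs are ascents, \eqref{eq:pal} allows us to replace $\asc$ by $\des$. This proves the first two rows of Table~\ref{tab:ten}.

For the last row, let $(\pi(i),\pi(j))$ be an inversion of $\pi\in\Sn_n(231)$. No letter larger than $\pi(i)$ stands between the two. So the inversion is star admissible exactly when $\pi(i-1)\pi(i)$ is an ascent, and then avoidance of $231$ forces $\pi(i-1)<\pi(j)<\pi(i)$. Thus $\adi^*\pi=(\acb)\,\pi$, and \#2 is the same as \#1. The reverse-complement gives \#4.
\end{proof}

\begin{example}
For $p=\cab$ and $\pi=21843756$ we have $\sigma=2143$ and $\beta=756$, of weights $x_0^2$ and $x_1$. The remaining descent $84$ has span $3$, so $\wt\pi=x_0^2x_1x_3$.
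\end{example}

\subsection{The gamma expansions}

\begin{proof}[Proof of \eqref{eq:tilde} and of Theorem~\ref{thm:adi}]
By the reverse-complement, it suffices to treat the three pairs $(\tau,\stat)$ in the display below. Let $n\ge2$ and write $\pi\in\Sn_n(\tau)$ as $\alpha\,n\,\beta$. By (L) and its reverse, $\alpha$ and $\beta$ are arbitrary $\tau$-avoiding words, with $\alpha<\beta$ if $\tau=231$ and $\beta<\alpha$ if $\tau=132$. The letter $n$ acts as a boundary letter for both words, so their peaks, double descents and star admissible inversions are the same in $\pi$ as on their own.

If $\alpha$ or $\beta$ is empty, then deleting $n$ does not change $\stat$, and $n$ is not a peak. It is a double descent exactly when $\alpha$ is the empty one. If neither is empty, then $n$ is a peak, and $\stat$ changes as follows:
\[
\begin{array}{c|ccc}
(\tau,\stat)&(231,\acb)&(132,\bca)&(132,\adi^*)\\ \hline
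\stat\pi-\stat\alpha-\stat\beta&|\beta|&|\alpha|&(|\alpha|+1)\,|\beta|
\end{array}
\]
The first two values are the spans of the ascent into $n$ and of the descent out of $n$. The third holds because every letter of $\alpha n$ forms a star admissible inversion with every letter of $\beta$. Comparing with \eqref{eq:W2}, we get by induction
\[
\sum_{\pi\in\Sn_n(\tau)}y^{\dd^*\pi}x^{\peak^*\pi}q^{\stat\pi}=W_n\qquad(n\ge1),
\]
where $x_0=y$ and, for $j\ge1$, $x_j=xq^j$ in the first two cases and $x_j=xq^{j(n-j)}$ is replaced by the following in the third. Since the exponent $j(n-j)$ depends on $n$, the left side $V_n$ then satisfies
\[
V_1=1,\qquad V_n=(1+y)V_{n-1}+x\sum_{j=1}^{n-2}q^{j(n-j)}V_jV_{n-1-j},
\]
and we use this recurrence in place of \eqref{eq:W2}. In all three cases the sum is homogeneous of degree $n-1$ when $1+y$, $x$, $q$ have degrees $1$, $2$, $0$. Hence
\[
\sum_{\pi\in\Sn_n(\tau)}y^{\dd^*\pi}x^{\peak^*\pi}q^{\stat\pi}=\sum_k g_{n,k}(q)\,x^k(1+y)^{n-1-2k}
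\]
for some polynomials $g_{n,k}$, and $g_{n,k}=\gamma_{n,k}$ in the first two cases. Now recall that $\des=\dd^*+\peak^*$. Setting $y=0$ shows that $g_{n,k}(q)$ is the sum of $q^{\stat\pi}$ over $\widetilde{\Sn}_{n,k}(\tau)$, which proves \eqref{eq:tilde}. Setting $x=y=t$ in the third case proves Theorem~\ref{thm:adi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Put $x_0=0$ and $x_j=xq^j$ for $j\ge1$ in Lemma~\ref{lem:key} and in \eqref{eq:hom}. Then $\gamma_{n,k}(q)$ is the sum of $q^{(p)\,\pi}$ over the $\pi\in\Sn_n(\tau)$ that have exactly $k$ $p$-pairs, none of span $0$. In a $231$-avoiding permutation, every letter whose value lies between the two letters of a descent stands to the right of it. So for \#7, and by symmetry for \#8--\#10, the span of a $p$-pair $\pi(i)\pi(i+1)$ is $|\pi(i)-\pi(i+1)|-1$.
\end{proof}

\begin{example}
We have $C_4(t,q)=(1+t)^3+(2q+q^2)\,t(1+t)$. For \#7, the coefficient $2q+q^2$ comes from $3124$, $1423$ and $4123$.
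\end{example}

\section{\texorpdfstring{The $321$-avoiding case and the $(-1)$-phenomenon}{The 321-avoiding case and the (-1)-phenomenon}}\label{sec:321}

We use the familiar encoding of $\Sn_n(321)$ by two-colored Motzkin paths (see \cite{CEKS,LF}), written in terms of sets. A pair $(A,B)$ of subsets of $[n-1]$ is a \emph{ballot pair} if $|A|=|B|$ and $|A\cap[m]|\ge|B\cap[m]|$ for all $m$. Let $\Sigma A$ be the sum of the elements of $A$.

\begin{lemma}\label{lem:ballot}
Sending $\pi$ to $A=\{i:\pi(i)>i\}$ and $B=\{\pi(i)-1:i\in A\}$ is a bijection from $\Sn_n(321)$ to the ballot pairs in $[n-1]$, and $\inv\pi-\exc\pi=\Sigma B-\Sigma A$. Moreover, a fixed point of $\pi\in\Sn_n(321)$ belongs to no inversion.
\end{lemma}

\begin{proof}
Suppose that $\pi(i)$ has $l_i$ larger letters to its left and $r_i$ smaller letters to its right. Then $\pi(i)-i=r_i-l_i$, and avoidance of $321$ means that $l_ir_i=0$ for all $i$. So $l_i=0$ for $i\in A$, $r_i=0$ for $i\notin A$, and both vanish at a fixed point. It follows that $\inv\pi=\sum_{i\in A}(\pi(i)-i)$, and that $\pi$ increases both on $A$ and on its complement. Hence $(A,B)$, which is plainly a ballot pair, determines $\pi$.

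Conversely, given a ballot pair, place the letters $b+1$, $b\in B$, increasingly in the positions $A$, and the other letters increasingly in the other positions. The result avoids $321$, being a union of two increasing sequences. By the ballot condition, each letter of the first kind exceeds its position. The same condition shows that every $[m]$ contains at least as many of the other letters as of the other positions, so no further excedance occurs.
\end{proof}

\begin{proof}[Proof of \eqref{eq:hat}]
Let $M_n$ be the sum of $y^{|A\cap B|}x^{|A\setminus B|}q^{\Sigma B-\Sigma A}$ over the ballot pairs in $[n-1]$, so that $M_1=1$. For $n\ge2$, the pairs in which $1$ lies in neither set or in both contribute $(1+y)M_{n-1}$. Otherwise $1\in A\setminus B$. Let $j+1$ be the least $m\ge1$ with $|A\cap[m]|=|B\cap[m]|$. Then $j+1\in B\setminus A$, and the restrictions of $(A,B)$ to $\{2,\dots,j\}$ and to $\{j+2,\dots,n-1\}$ are translates of arbitrary ballot pairs. The contribution is $xq^jM_jM_{n-1-j}$ for $1\le j\le n-2$. This is \eqref{eq:W2}, whence
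\[
M_n=\sum_k\gamma_{n,k}(q)\,x^k(1+y)^{n-1-2k}.
\]
Under Lemma~\ref{lem:ballot}, $\widehat{\Sn}_{n,k}(321)$ corresponds to the pairs with $|A|=k$ and $A\cap B=\varnothing$. So $y=0$ gives \eqref{eq:hat}, and the proof of Theorem~\ref{thm:gamma} is complete.
\end{proof}

Taking $x=y=t$ instead, we recover the formula \cite{CEKS,LF}
\begin{equation}\label{eq:321}
C_n(t,q)=\sum_{\pi\in\Sn_n(321)}t^{\exc\pi}q^{\inv\pi-\exc\pi}.
\end{equation}
Let $\Dn_n(321)$ be the set of permutations in $\Sn_n(321)$ without fixed points, and let $C_m(q)=C_m(q,q^2)$ be Carlitz's $q$-Catalan number.

\begin{theorem}[{\cite[Theorem 1.5]{FTHZ}}]\label{thm:minus}
Put $K(z)=\sum_{m\ge0}(-q)^mC_m(q^2)z^{2m}$. Then
\[
\sum_{n\ge1}C_n(-1,q)z^n=zK(z),\qquad
\sum_{n\ge0}z^n\sum_{\pi\in\Dn_n(321)}(-1)^{\exc\pi}q^{\inv\pi}=K(z).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:cf}, $K$ is the continued fraction with numerators $-qz^2,-q^3z^2,-q^5z^2,\ldots$. It is therefore the unique power series such that
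\begin{equation}\label{eq:K}
K(z)=1-qz^2K(z)K(qz).
\end{equation}
At $t=-1$, equation \eqref{eq:F} says that $(F(z)-1)/z$ satisfies \eqref{eq:K}. This is the first identity.

Now let $t=-q$, and call $D(z)$ the left side of the second identity. By \eqref{eq:321}, $F$ is the corresponding sum over all $321$-avoiding permutations. Since fixed points belong to no inversion, cutting at the first fixed point gives $F=D+zDF$. Thus $D=F/(1+zF)$, and
\[
\frac1{D(z)}=z+\frac1{F(z)}=z+1-\frac{z}{1+qzF(qz)}=1+qz^2D(qz).
\]
So $D$ also satisfies \eqref{eq:K}.
\end{proof}

\section{Final remarks}\label{sec:final}

Lemma~\ref{lem:key} is stronger than the eight vincular cases of Theorem~\ref{thm:ten}: the whole multiset of spans, and not only its size and its sum, has the same distribution in all eight.

The descending runs of a $231$-avoiding permutation are the blocks of a noncrossing partition. In that language the second case of Lemma~\ref{lem:key} is the usual removal of the arc ending at $n$, and Theorem~\ref{thm:natural} counts the noncrossing partitions in which no block contains two consecutive integers. For $q=1$, the study of \eqref{eq:gamma} by means of noncrossing partitions goes back to Simion and Ullman \cite{SU}.

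\end{document}
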